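\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\tr}{\operatorname{tr}_{2}}
\newcommand{\sgn}{\operatorname{sgn}}
\def\bA{\mathbb{A}}
\def\bM{\mathbb{M}}
\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}

\title[Equations with $B(\bR^2,VMO)$ coefficients]
{A short proof of the solvability of parabolic and elliptic equations
with $B(\bR^{2},VMO)$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nondivergence equations, measurable coefficients, small mean
oscillation, reverse H\"older inequalities}
\subjclass[2020]{35K10, 35J15, 35B45}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dong and Krylov on the
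$W^{1,2}_p$-solvability, for $p$ near $2$, of nondivergence parabolic
equations whose leading coefficients are only measurable in time and in two
space variables and have small mean oscillation in the remaining ones. The
$L_2$ estimate for frozen coefficients is carried to nearby exponents by the
Riesz--Thorin theorem, and the oscillation is absorbed by the argument behind
Gehring's lemma. Neither the Krylov--Safonov estimate nor sharp functions are
used. The range of $p$ is independent of the dimension and is now a full
neighborhood of $2$. The elliptic results follow.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the solvability in Sobolev spaces of the parabolic equation
\begin{equation}\label{par}
Lu-\lambda u=f,\qquad Lu=-u_t+a^{jk}D_{jk}u+b^jD_ju+cu,
\end{equation}
and, when the coefficients do not depend on $t$, of the elliptic equation
\begin{equation}\label{ell}
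Mu-\lambda u=f,\qquad Mu=a^{jk}D_{jk}u+b^jD_ju+cu.
\end{equation}
Throughout, $x\in\bR^d$ with $d\ge2$, the coefficients are real and measurable,
and $|b^j|+|c|\le K$. The matrix $a=(a^{jk})$ takes values in the set
$\bS_\delta$ of symmetric matrices with eigenvalues in $[\delta,\delta^{-1}]$,
where $0<\delta\le1$. We write $x'=(x^1,x^2)$ and $x''=(x^3,\dots,x^d)$.

For VMO leading coefficients the $L_p$ theory goes back to \cite{CFL,BC}, where
commutators of singular integrals are used. Krylov \cite{Kr07} replaced these
with pointwise bounds for sharp functions, and Kim and Krylov \cite{KK} adapted
his method to coefficients that are only measurable in one space variable. When
two variables are rough, $p$ has to stay near $2$; see the counterexamples in
\cite{DKi,DL}. For $d=2$ the positive results are due to Campanato \cite{Ca}
and Krylov \cite{Kr70}.

Dong and Krylov \cite{DK} treated all dimensions. Their main result,
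Theorem~2.6 in the numbering of the arXiv version, gives the
$W^{1,2}_p$-solvability of \eqref{par} for $2<p<2+\theta_0(\delta)$. It assumes
that $a$ is measurable in $(t,x')$ and has small mean oscillation in $x''$, and
that $a^{11}+a^{22}$ has small local oscillation in $x'$. We know of no other
proof of this theorem; see the survey \cite{Do}.

The proof in \cite{DK} starts from an $L_2$ estimate for coefficients
independent of $x''$. The solution is split by solving an auxiliary Cauchy
problem, and the Krylov--Safonov theorem is applied to the homogeneous part.
This bounds the sharp function of $D^2_{x''}u$, and hence its $L_p$ norm by the
Fefferman--Stein theorem. The other derivatives are then recovered from the
planar $L_p$ theorem of \cite{Kr70}.

Our proof keeps the $L_2$ estimate and replaces the rest. It treats all
derivatives at once and uses no H\"older estimate for solutions of the frozen
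equation. There are three steps.

First, we prove the $L_2$ estimate. The plan, a Fourier transform in $x''$
followed by comparison with a planar equation, is that of \cite[Section~4]{DK}.
We shorten its main computation to one line by writing the transform in polar
form, as one does for Kato's inequality \cite{Ka}.

Second, we pass from $L_2$ to $L_q$, with $q$ near $2$, by applying the
Riesz--Thorin theorem to an operator of the form $I-\varepsilon\cT^*\cT$. This
is an elementary case of Shneiberg's principle \cite{Sh}, which Dong and Li
\cite{DL} recently used in one space dimension. To make the range of $q$
independent of $d$ we use Gaussian averages, following Pisier's proof \cite{Pi}
of Stein's theorem on the Riesz transforms \cite{St83}. For dimension-free
ranges of exponents in the divergence case see \cite{BE}.

Third, we unfreeze the coefficients. A cut-off turns the $L_q$ estimate into a
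reverse H\"older inequality. Its constant is not small, but the $L_p$ norm of a
function is at most $N(p-q)^{1/p}$ times that of its $L_q$ maximal function. So
taking $q<p$ close to $p$ supplies the small factor needed for absorption. This
is the mechanism of Gehring's lemma \cite{Ge}, in the maximal function form
found in \cite{Iw}. The new point is to let it do the work of the mean
oscillation estimates.

Apart from standard facts on Sobolev spaces and the heat equation, we quote only
the theorems of Riesz--Thorin and Hardy--Littlewood, the boundedness of the
Hilbert transform, and the Marcinkiewicz multiplier theorem in the plane. The
argument also covers $p=2$ and $p$ slightly below $2$, and it needs the
condition on $a^{11}+a^{22}$ only in the mean.

The results are stated in Section~\ref{sec2}, and Section~\ref{sec3} contains
three short lemmas. The first two steps are carried out in Section~\ref{sec4}
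and the third in Section~\ref{sec5}.

\section{Main results}\label{sec2}

Functions may be complex-valued. Vectors and matrices carry the Euclidean norm
$|\cdot|$, and $\|\cdot\|_p$ is the $L_p$ norm over the whole space on which a
function is defined. The symbols $D$, $D^2$, and $\Delta$ refer to the space
variables. Put $\bR^{d+1}_T=(-\infty,T)\times\bR^d$. The space $W^{1,2}_p$
consists of the functions $u$ with $u,u_t,Du,D^2u\in L_p$.

A \emph{box of radius $r$} is a translate of
$$
Q_r=(-r^2,r^2)\times(-r,r)^d.
$$
If $Q$ is a box, $2Q$ is the concentric box of twice the radius, and $(g)_Q$ is
the mean of $g$ over $Q$.

Let $\tr a=a^{11}+a^{22}$. We denote by $\bA_\delta$ the class of measurable
$\bS_\delta$-valued functions $\bar a(t,x')$ such that $\tr\bar a$ depends only
on $t$. This class is convex, contains the identity matrix, and is preserved by
shifts, parabolic dilations, and mollification. For $\bar a\in\bA_\delta$ set
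$$
\bar Lu=-u_t+\bar a^{jk}D_{jk}u.
$$
Fix $R_0>0$.

\begin{assumption}[$\gamma$]\label{A1}
For each box $Q$ of radius at most $R_0$ there is an $\bar a\in\bA_\delta$ with
$(|a-\bar a|)_Q\le\gamma$.
\end{assumption}

\begin{theorem}\label{main}
There is a $\theta_0=\theta_0(\delta)\in(0,1/2]$ with the following property.
If $|p-2|<\theta_0$, then there is a $\gamma=\gamma(d,\delta,p)>0$ such that
Assumption~\ref{A1} $(\gamma)$ implies the assertions below for every
$T\in(-\infty,\infty]$.

i) There are $N$ and $\lambda_0\ge0$, depending only on $d,\delta,p,K,R_0$,
such that for $\lambda\ge\lambda_0$ and $u\in W^{1,2}_p(\bR^{d+1}_T)$
\begin{equation}\label{est}
\lambda\|u\|_p+\sqrt\lambda\|Du\|_p+\|D^2u\|_p+\|u_t\|_p
\le N\|Lu-\lambda u\|_p,
\end{equation}
all norms being taken over $\bR^{d+1}_T$.

ii) If $\lambda>\lambda_0$ and $f\in L_p(\bR^{d+1}_T)$, then \eqref{par} has
exactly one solution in $W^{1,2}_p(\bR^{d+1}_T)$.

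iii) If $a\in\bA_\delta$ and $b^j=c=0$, then i) and ii) hold with
$\lambda_0=0$.
\end{theorem}

\begin{remark}\label{compare}
Theorem~\ref{main} contains Theorem~2.6 of \cite{DK}. The hypothesis there has
two parts. The first is that $|\tr a(t,x)-\tr a(t,y)|\le\gamma$ when $x''=y''$
and $|x'-y'|\le R_0$. The second concerns cylinders
$\Gamma=(t_0-\rho^2,t_0)\times B'\times B''$, where $B'\subset\bR^2$ and
$B''\subset\bR^{d-2}$ are balls of radius $\rho\le R_0$. It requires
$(|a^{jk}-\hat a^{jk}|)_\Gamma\le\gamma$, where $\hat a(t,x')$ is the mean of
$a$ over $B''$. (For $d=2$ omit $B''$ and put $\hat a=a$.)

Given $\Gamma$, let $h(t)$ be the mean of $\tr\hat a(t,\cdot)$ over $B'$, and
put $\bar a=h\hat a/\tr\hat a$. Then $\bar a\in\bA_{\delta^3}$ and
$|h-\tr\hat a|\le2\gamma$ on $\Gamma$. Hence
$(|a-\bar a|)_\Gamma\le N(d,\delta)\gamma$. A box of radius $r$ lies in such a
cylinder with $\rho=dr$. Thus Assumption~\ref{A1} holds with $\delta^3$,
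$N(d,\delta)\gamma$, $R_0/d$ in place of $\delta$, $\gamma$, $R_0$.

If $a=a(t,x')$ and $\tr a$ is uniformly continuous in $x'$, uniformly in $t$,
the hypothesis holds for any $\gamma>0$ with a suitable $R_0$. So the case
$p=2$ of Theorem~\ref{main} also gives Theorem~2.1 of \cite{DK}.
\end{remark}

In the elliptic case no condition on $\tr a$ is needed.

\begin{assumption}[$\gamma$]\label{A2}
For each translate $B$ of $(-r,r)^d$ with $r\le R_0$ there is a measurable
$\bS_\delta$-valued function $\bar a(x')$ with $(|a-\bar a|)_B\le\gamma$.
\end{assumption}

\begin{theorem}\label{mainell}
If $|p-2|<\theta_0(\delta^3)$, then there is a $\gamma=\gamma(d,\delta,p)>0$
such that Assumption~\ref{A2} $(\gamma)$ implies the following.

i) There are $N$ and $\lambda_0\ge0$, depending only on $d,\delta,p,K,R_0$,
such that for $\lambda\ge\lambda_0$ and $u\in W^2_p(\bR^d)$
$$
\lambda\|u\|_p+\sqrt\lambda\|Du\|_p+\|D^2u\|_p\le N\|Mu-\lambda u\|_p.
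$$

ii) If $\lambda>\lambda_0$ and $f\in L_p(\bR^d)$, then \eqref{ell} has exactly
one solution in $W^2_p(\bR^d)$.

iii) If $a=a(x')$ and $b^j=c=0$, then i) and ii) hold with $\lambda_0=0$.
\end{theorem}

When $a=a(x')$, and in particular when $d=2$, Assumption~\ref{A2} holds with
$\gamma=0$ and $R_0=1$. Comparing cubes with products of balls as above, we see
that Theorem~\ref{mainell} contains Theorems~2.2 and~2.8 of \cite{DK}.

We shall use the interpolation inequality
\begin{equation}\label{interp}
\sqrt\lambda\|Du\|_p\le N(d,p)\big(\lambda\|u\|_p+\|D^2u\|_p\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mainell}]
We add a space variable $y$, following Agmon (see \cite[Section~6.3]{Kr08}). Let
$$
\tilde L=-D_t+\frac2{\tr a}\big(a^{jk}D_{jk}+D_y^2\big).
$$
Its matrix is $F(a)$, where $F(A)=2\operatorname{diag}(A,1)/\tr A$. The map $F$
is Lipschitz on $\bS_\delta$, has values in $\bS_{\delta^3}$, and satisfies
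$\tr F=2$. Hence $F(a)$ satisfies Assumption~\ref{A1} with $d+1$, $\delta^3$,
$N\gamma$ in place of $d$, $\delta$, $\gamma$. For small $\gamma$,
Theorem~\ref{main} with one fixed value of the parameter gives
$$
\|D^2_{x,y}V\|_p\le N\|\tilde LV\|_p+N\|V\|_p.
$$
Take $V=u(x)\zeta(t,y)e^{i\sqrt\lambda y}$ with a fixed nonzero
$\zeta\in C_0^\infty(\bR^2)$. We obtain
$$
\|D^2u\|_p+\lambda\|u\|_p
\le N\|a^{jk}D_{jk}u-\lambda u\|_p+N(1+\sqrt\lambda)\|u\|_p.
$$
By \eqref{interp}, the last term and the lower-order terms of $M$ are absorbed
for large $\lambda$. This proves i). Assertion ii) follows by the method of
continuity along $\sigma M+(1-\sigma)\Delta$, and iii) by scaling.
\end{proof}

\section{Preliminary results}\label{sec3}

The first lemma is the classical planar estimate of Bernstein type
(cf.\ \cite{Kr70}). For $\bar a\in\bA_\delta$ let
$$
L'w=-w_t+\sum_{j,k=1}^2\bar a^{jk}D_{jk}w,\qquad w=w(t,x').
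$$

\begin{lemma}\label{plane}
For $\nu\ge0$ and $w\in W^{1,2}_2(\bR^3)$,
$$
\|w_t\|_2+\|D^2w\|_2+\nu\|w\|_2\le N(\delta)\|L'w-\nu w\|_2.
$$
If $\nu>0$, then $L'-\nu$ maps $W^{1,2}_2(\bR^3)$ onto $L_2(\bR^3)$.
\end{lemma}

\begin{proof}
We may take $w\in C_0^\infty$ real. The $2\times2$ matrix $H=D^2w$ satisfies
$(\Delta w)H=H^2+(\det H)I$. Therefore
$$
\Delta w\sum_{j,k=1}^2\bar a^{jk}D_{jk}w\ge\delta|H|^2+\tr\bar a\,\det H.
$$
The last term has integral zero in $x'$, since $\tr\bar a$ depends only on $t$.
Also $\int w_t\Delta w=0$, $\int w\Delta w\le0$, and $\|\Delta w\|_2=\|H\|_2$.
Hence
$$
\delta\|H\|_2^2\le\int(L'w-\nu w)\Delta w\le\|L'w-\nu w\|_2\|H\|_2.
$$
The equation now bounds $\|w_t+\nu w\|_2^2=\|w_t\|_2^2+\nu^2\|w\|_2^2$. The last
assertion follows by the method of continuity.
\end{proof}

The next lemma is classical if its constant may depend on the dimension. Let
$\cS$ be the Schwartz space, let $(\tau,\xi)$ be the variables dual to $(t,x)$,
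and put $\mu=(1+\tau^2)^{1/2}$. The Fourier multiplier $G$ with symbol
$(\mu+|\xi|^2)^{-1}$ is a bijection of $\cS(\bR^{d+1})$.

\begin{lemma}\label{gauss}
There is an absolute constant $C$ such that the following holds for
$4/3\le q\le4$.

i) If $n\ge1$, $v\in\cS(\bR^n)$, and $A$ is a constant $n\times n$ matrix with
operator norm $\|A\|$, then
$$
\|DD_jv\|_q\le C\|\Delta v\|_q,\qquad
\|A^{jk}D_{jk}v\|_q\le C\|A\|\,\|\Delta v\|_q.
$$

ii) If $h\in\cS(\bR^{d+1})$, then
$\|Gh\|_q+\|D_tGh\|_q+\|\Delta Gh\|_q\le C\|h\|_q$.
\end{lemma}

\begin{proof}
Let $E$ denote the mean over a standard Gaussian vector $Z$. By rotation
invariance,
\begin{equation}\label{means}
E\big[Z\sgn(Z\cdot\xi)\big]=\sqrt{\frac2\pi}\,\frac\xi{|\xi|},\qquad
Ee^{-(Z\cdot\xi)^2/(2\mu)}=\Big(\frac\mu{\mu+|\xi|^2}\Big)^{1/2}.
\end{equation}

i) Let $R=(R_1,\dots,R_n)$ and $H_z$ have symbols $\xi/|\xi|$ and
$\sgn(z\cdot\xi)$. Up to a factor of modulus one, $H_z$ is the Hilbert transform
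in the direction $z$, so its norm in $L_q$ is at most $C$. By \eqref{means},
$Rv=\sqrt{\pi/2}\,E[ZH_Zv]$. For each real unit vector $e$ the variable
$e\cdot Z$ is standard normal. Hence H\"older's inequality gives
$|Rv|^q\le CE|H_Zv|^q$ pointwise, and so $\|Rv\|_q\le C\|v\|_q$. Since
$D_{jk}v=R_jR_k\Delta v$, the first estimate follows. So does the second,
because for $g\in\cS$ and $q'=q/(q-1)$
$$
\Big|\int A^{jk}D_{jk}v\,\bar g\Big|
=\Big|\int A^{jk}(R_k\Delta v)\overline{R_jg}\Big|
\le C\|A\|\,\|\Delta v\|_q\|g\|_{q'}.
$$

ii) The Marcinkiewicz theorem \cite[Chapter~IV, \S6]{St70} says that a smooth
function $m(\tau,\eta)$ is a multiplier in $L_q(\bR^2)$, $1<q<\infty$, if
$\tau^k\eta^lD_\tau^kD_\eta^lm$ is bounded for $k,l\in\{0,1\}$. It applies to
$1/\mu$, $\tau/\mu$, and $e^{-\eta^2/(2\mu)}$. For $z\ne0$, a linear change of
$x$ and Fubini's theorem show that $m(\tau,z\cdot\xi)$ is a multiplier in
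$L_q(\bR^{d+1})$ with the same norm. By averaging and \eqref{means},
$\psi=\mu/(\mu+|\xi|^2)$ is a multiplier with norm at most $C$. The symbols of
$G$, $D_tG$, and $\Delta G$ are $\psi/\mu$, $i\tau\psi/\mu$, and $\psi-1$.
\end{proof}

For $q\ge1$ put
$$
\bM_qg(t,x)=\sup_{Q\ni(t,x)}(|g|^q)_Q^{1/q},
$$
where $Q$ runs over boxes. The Hardy--Littlewood theorem gives
\begin{equation}\label{HL}
\|\bM_qg\|_p\le N(d,p,q)\|g\|_p\qquad(q<p).
\end{equation}
We need the following known bound in the other direction; see \cite{St69,Iw}.

\begin{lemma}\label{reverse}
If $1\le q<p<\infty$ and $g\ge0$ is bounded with compact support, then
$$
\|g\|_p^p\le2^{d+2}(p-q)\|\bM_qg\|_p^p.
$$
\end{lemma}

\begin{proof}
Use dyadic boxes, each of which splits into $2^{d+2}$ boxes of half the radius.
For $y>0$, the maximal ones with $(g^q)_Q>y^q$ are disjoint and cover $\{g>y\}$
up to a null set. They lie in $\{\bM_qg>y\}$, and by maximality they satisfy
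$(g^q)_Q\le2^{d+2}y^q$. Hence
$$
\int_{\{g>y\}}g^q\le2^{d+2}y^q\,|\{\bM_qg>y\}|.
$$
Multiply by $y^{p-q-1}$ and integrate over $y>0$.
\end{proof}

\section{Equations with coefficients independent of $x''$}\label{sec4}

Throughout this section $\bar a\in\bA_\delta$. The first result is essentially
Theorem~4.1 of \cite{DK}.

\begin{theorem}\label{L2}
For $u\in W^{1,2}_2(\bR^{d+1})$,
$$
\|u\|_2+\|u_t\|_2+\|\Delta u\|_2\le N(\delta)\|\bar Lu-u\|_2.
$$
\end{theorem}

\begin{proof}
For $d=2$ this is Lemma~\ref{plane}, so let $d\ge3$. We may assume that
$u\in C_0^\infty$ and, after mollification, that $\bar a$ is smooth with bounded
derivatives. Fix $\xi''\in\bR^{d-2}$. Let $z(t,x')$ and $g(t,x')$ be the Fourier
transforms in $x''$ of $u$ and $\bar Lu-u$ at $\xi''$. Then
$z,g\in C_0^\infty(\bR^3)$ and
\begin{equation}\label{mode}
(\bar L-1)(e^{i\xi''\cdot x''}z)=e^{i\xi''\cdot x''}g.
\end{equation}
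Put $\nu=1+\delta|\xi''|^2$. Near a point where $z\ne0$, write
$e^{i\xi''\cdot x''}z=|z|e^{i\phi}$ with $\phi$ real and smooth. Note that
$D_{x''}\phi=\xi''$. Multiplying \eqref{mode} by $e^{-i\phi}$ and taking real
parts, we find
\begin{equation}\label{kato}
-|g|\le L'|z|-(1+\bar a^{jk}D_j\phi D_k\phi)|z|\le L'|z|-\nu|z|.
\end{equation}

Take $g_1\in C_0^\infty(\bR^3)$ with $g_1\ge|g|$, and solve $L'w-\nu w=-g_1$ by
Lemma~\ref{plane}. Applying that lemma repeatedly to difference quotients shows
that all derivatives of $w$ are in $L_2$. So $w$ is smooth and tends to zero at
infinity. The equation excludes a negative minimum, whence $w\ge0$. At a
positive maximum of $|z|-w$ we would therefore have $z\ne0$, and \eqref{kato}
would give
$$
0\ge L'(|z|-w)\ge\nu(|z|-w)>0.
$$
Thus $|z|\le w$, and $\nu\|z\|_2\le N\|g_1\|_2$ by Lemma~\ref{plane}. Letting
$g_1\to|g|$ in $L_2$, we get $\nu\|z\|_2\le N\|g\|_2$.

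Expanding \eqref{mode} and using $\|\bar a\|\le\delta^{-1}$ gives
$$
|L'z|\le|g|+N(\sqrt\nu|Dz|+\nu|z|).
$$
Since $\|Dz\|_2^2\le\|z\|_2\|D^2z\|_2$, Lemma~\ref{plane} with parameter $0$
yields
$$
\|z_t\|_2+\|D^2z\|_2\le N\|g\|_2+N\|g\|_2^{1/2}\|D^2z\|_2^{1/2}.
$$
Hence $\|z_t\|_2+\|D^2z\|_2+\nu\|z\|_2\le N\|g\|_2$, with all constants
depending only on $\delta$. Square this, integrate in $\xi''$, and use
Plancherel's theorem.
\end{proof}

From now on we write
$$
U[u]=|u_t|+|D^2u|+\lambda|u|.
$$

\begin{theorem}\label{Lq}
There is a $\theta_0=\theta_0(\delta)\in(0,1/2]$ such that, for
$|q-2|\le\theta_0$, $\lambda\ge0$, and $u\in C_0^\infty(\bR^{d+1})$,
$$
\|U[u]\|_q\le N(d,\delta)\|\bar Lu-\lambda u\|_q.
$$
\end{theorem}

\begin{proof}
By scaling and continuity in $\lambda$ we may take $\lambda=1$. Let
$\cT=(\bar L-1)G$. We claim that there is an $N_0=N_0(\delta)\ge1$ such that for
$h\in\cS$
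\begin{equation}\label{T}
\|h\|_2\le N_0\|\cT h\|_2,\qquad
\|\cT h\|_q\le N_0\|h\|_q\quad(4/3\le q\le4).
\end{equation}
The first inequality follows from Theorem~\ref{L2} applied to $v=Gh$, because
$\mu\le1+|\tau|$. For the second, note that
$$
|\bar a^{jk}D_{jk}v|\le2\delta^{-1}\big(|DD_1v|+|DD_2v|\big)
+\Big|\sum_{j,k\ge3}\bar a^{jk}D_{jk}v\Big|.
$$
For fixed $(t,x')$ the last sum has constant coefficients. By
Lemma~\ref{gauss}~i), used first in $\bR^{d-2}$ and then in $\bR^d$, its $L_q$
norm is at most $C\delta^{-1}\|\Delta_{x''}v\|_q\le
C^2\delta^{-1}\|\Delta v\|_q$. The same lemma bounds $DD_1v$ and $DD_2v$. Now
Lemma~\ref{gauss}~ii) completes the proof of \eqref{T}.

By duality, $\cT^*$ also has norm at most $N_0$ in $L_q$ for $4/3\le q\le4$. Put
$$
S=I-N_0^{-2}\cT^*\cT,\qquad\varepsilon=N_0^{-4}/2.
$$
In $L_2$ the operator $S$ is self-adjoint and $0\le S\le1-2\varepsilon$. In
$L_{4/3}$ and $L_4$ its norm is at most $2$. By the Riesz--Thorin theorem, its
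norm in $L_q$ is at most $(1-2\varepsilon)^{1-\vartheta}2^\vartheta$, where
$\vartheta=4|1/q-1/2|$. Choose $\theta_0(\delta)\in(0,1/2]$ so that this is at
most $1-\varepsilon$ for $|q-2|\le\theta_0$. For such $q$,
$$
\varepsilon\|h\|_q\le\|h-Sh\|_q=N_0^{-2}\|\cT^*\cT h\|_q\le\|\cT h\|_q.
$$
Take $h=G^{-1}u$. Then $\cT h=\bar Lu-u$, and $\|U[u]\|_q\le N(d)\|h\|_q$ by
Lemma~\ref{gauss}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

Take $\theta_0$ from Theorem~\ref{Lq}, fix $p$ with $|p-2|<\theta_0$, and define
$s\in(1,p)$ by
$$
\frac1s=\frac1p+\frac1{d+3}.
$$
It is important that the constant in the next lemma does not depend on $q$.

\begin{lemma}\label{local}
Let $2-\theta_0\le q\le p$, $\lambda\ge0$, $\bar a\in\bA_\delta$,
$u\in C^\infty(\bR^{d+1})$, and $U=U[u]$. Then for every box $Q$
$$
(U^q)_Q^{1/q}\le N(|\bar Lu-\lambda u|^q)_{2Q}^{1/q}+N(U^s)_{2Q}^{1/s},
$$
where $N=N(d,\delta,p)$.
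\end{lemma}

\begin{proof}
By a shift and a dilation we may assume that $Q=Q_1$. Let $P$ be the orthogonal
projection of $u$ in $L_2(Q_2)$ onto the span of $1,x^1,\dots,x^d$. Then
$\bar LP=0$ and $\sup_{Q_2}|P|\le N(|u|)_{Q_2}$. We also have
$$
\|u-P\|_{L_p(Q_2)}+\|D(u-P)\|_{L_p(Q_2)}
\le N\|u-P\|_{W^{1,2}_s(Q_2)}
\le N\big\||u_t|+|D^2u|\big\|_{L_s(Q_2)}.
$$
The first inequality is the parabolic Sobolev embedding, valid because
$1/s-1/p<1/(d+2)$; see \cite[Chapter~II, Lemma~3.3]{LSU}. The second is
Poincar\'e's inequality. It follows in the usual way from the compactness of
$W^{1,2}_s(Q_2)\subset L_s(Q_2)$, since $v_t=0$ and $D^2v=0$ only for $v$ in the
above span. Consequently
$$
W:=\lambda|P|+|u-P|+|D(u-P)|
\quad\text{satisfies}\quad
(W^q)_{Q_2}^{1/q}\le(W^p)_{Q_2}^{1/p}\le N(U^s)_{Q_2}^{1/s}.
$$
Fix $\zeta\in C_0^\infty(Q_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $Q_1$, and
put $v=\zeta(u-P)$. Then
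$$
U\le U[v]+W\ \text{ in }Q_1,\qquad
|\bar Lv-\lambda v|\le|\bar Lu-\lambda u|+NW\ \text{ in }Q_2.
$$
It remains to apply Theorem~\ref{Lq} to $v$.
\end{proof}

Let $L_0u=-u_t+a^{jk}D_{jk}u$.

\begin{lemma}\label{small}
There are $\gamma>0$ and $N$, depending only on $d,\delta,p$, such that under
Assumption~\ref{A1} $(\gamma)$
$$
\|U[u]\|_p\le N\|L_0u-\lambda u\|_p
$$
whenever $\lambda\ge0$ and $u\in C_0^\infty(Q^0)$ for a box $Q^0$ of radius
$R_0$.
\end{lemma}

\begin{proof}
Put $U=U[u]$ and $f=L_0u-\lambda u$. Let $q\in(2-\theta_0,p)$ be a number to be
chosen, and set $m=(p+q)/2$ and $\beta=1/q-1/m>0$.

Given a box $Q$, take $\bar a$ from Assumption~\ref{A1} for $2Q$ if the radius
of $2Q$ is at most $R_0$, and for $Q^0$ otherwise (this choice is as in
\cite{DK}). In both cases $(|a-\bar a|1_{Q^0})_{2Q}\le\gamma$. Since $a-\bar a$
is bounded and $u$ vanishes outside $Q^0$, H\"older's inequality gives
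$$
(|\bar Lu-\lambda u|^q)_{2Q}^{1/q}
\le(|f|^q)_{2Q}^{1/q}+N(d,\delta)\gamma^\beta(U^m)_{2Q}^{1/m}.
$$
By Lemma~\ref{local}, therefore,
$$
\bM_qU\le N(d,\delta,p)\big(\bM_sU+\bM_qf+\gamma^\beta\bM_mU\big)
$$
everywhere. Take $L_p$ norms, using Lemma~\ref{reverse} on the left and
\eqref{HL} on the right. The result is
\begin{equation}\label{absorb}
\|U\|_p\le N_1(p-q)^{1/p}\|U\|_p+N_2\gamma^\beta\|U\|_p+N_2\|f\|_p.
\end{equation}
Here $N_2=N_2(d,\delta,p,q)$, while $N_1=N_1(d,\delta,p)$ because $s$ does not
depend on $q$. Choose first $q$ so that $N_1(p-q)^{1/p}\le1/4$, and then
$\gamma$ so that $N_2\gamma^\beta\le1/4$. Since $\|U\|_p<\infty$, the estimate
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\gamma$ from Lemma~\ref{small}, and first let $T=\infty$. Fix
$\zeta\in C_0^\infty(Q_{R_0})$ with $\|\zeta\|_p=1$. For $u\in C_0^\infty$,
apply Lemma~\ref{small} to $\zeta(\cdot-X)u$, raise to the power $p$, and
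integrate over $X\in\bR^{d+1}$. The terms containing derivatives of $\zeta$, and
the lower-order terms of $L$, involve only $u$ and $Du$. Hence
$$
\|U[u]\|_p\le N\|Lu-\lambda u\|_p+N\big(\|u\|_p+\|Du\|_p\big),
$$
with $N=N(d,\delta,p,K,R_0)$. By \eqref{interp} the last two terms are absorbed
for $\lambda\ge\lambda_0(d,\delta,p,K,R_0)$. By density, \eqref{est} holds for
all $u\in W^{1,2}_p$. In case iii), Theorem~\ref{Lq} and \eqref{interp} give
\eqref{est} for all $\lambda\ge0$ directly.

Let $\lambda\ge\lambda_0$ and $\lambda>0$. Since $\bA_\delta$ is convex, the
operators $\sigma L+(1-\sigma)(\Delta-D_t)$, $0\le\sigma\le1$, satisfy the same
hypotheses as $L$. The operator $\Delta-D_t-\lambda$ is an isomorphism of
$W^{1,2}_p$ onto $L_p$. By the method of continuity, so is $L-\lambda$.

Now let $T<\infty$. The inverse of $\Delta-D_t-\lambda$ is a convolution with a
kernel supported in $\{t\ge0\}$. So the method of continuity also applies to the
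closed subspaces of $W^{1,2}_p$ and $L_p$ consisting of the functions that
vanish for $t<T$. Thus $(L-\lambda)^{-1}f$ vanishes for $t<T$ whenever $f$ does.
Given $u\in W^{1,2}_p(\bR^{d+1}_T)$, extend it to $\bR^{d+1}$ by even reflection
in $t=T$, and put
$$
w=(L-\lambda)^{-1}\big(1_{t<T}(Lu-\lambda u)\big).
$$
Then $u=w$ for $t<T$, and \eqref{est} for $w$ on $\bR^{d+1}$ gives \eqref{est}
for $u$ on $\bR^{d+1}_T$. In case iii) the value $\lambda=0$ is reached by
letting $\lambda\downarrow0$. Finally, existence in ii) is obtained by extending
$f$ by zero, and uniqueness follows from \eqref{est}.
\end{proof}

\begin{remark}
If one is content with $2<p<2+\theta_0(d,\delta)$, then Lemma~\ref{gauss} and
Theorem~\ref{Lq} can be omitted. Theorem~\ref{L2} and scaling give
Lemma~\ref{local} with $q=2$ and $1/s=1/2+1/(d+3)$. Then \eqref{absorb} holds
with $q=2$ and with $N_1$ independent of $p\in(2,3)$, and its first term is
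absorbed when $p$ is close to $2$.
\end{remark}

\end{document}
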